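# A short proof that De Giorgi's minimizers converge to wave maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Geng and Wang proved that minimizers of De Giorgi's exponentially weighted functional, with values in a sphere or in $SO(m)$, converge along a subsequence to a weak wave map satisfying the energy inequality. We give a short, self-contained proof. We compare a minimizer with a delayed and rotated copy of itself. Two substitutions in the resulting inequality give the sharp energy bound and the conservation laws, already integrated from the initial time. The proof applies to every orbit of a compact group of orthogonal matrices and gives the energy inequality at every time.

## 1. Introduction

### The theorem

Let $n\ge1$, and let $N\subset\mathbb R^d$ be a compact smooth submanifold without boundary. A prime denotes $\partial_t$, and $\nabla$ is the gradient in $x\in\mathbb R^n$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2=L^2(\mathbb R^n)$. Fix data
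$$
\phi\in H^1_{\rm loc}(\mathbb R^n;N),\qquad \nabla\phi\in L^2,\qquad \psi\in H^1\cap L^\infty,\qquad \psi(x)\in T_{\phi(x)}N\ \text{ a.e.}
$$
For $0<\varepsilon\le1$, De Giorgi's functional is
$$
F_\varepsilon(u)=\frac1\varepsilon\int_0^\infty e^{-t/\varepsilon}\big(\varepsilon^2\|u''\|^2+\|\nabla u\|^2\big)\,dt .
$$
A map $u:\mathbb R^n\times[0,\infty)\to N$ is *admissible* if $F_\varepsilon(u)<\infty$, $u(0)=\phi$ and $u'(0)=\psi$. Then $u-\phi\in H^2(0,T;L^2)\subset C^1([0,T];L^2)$ for all $T$, and $u'(t)$ is tangent to $N$ along $u(t)$ for all $t$.

We assume:

**(H)** There is a linear space $\mathfrak g$ of skew-symmetric $d\times d$ matrices such that $T_pN=\{Ap:A\in\mathfrak g\}$ for every $p\in N$.

For the unit sphere, take all skew-symmetric matrices. For $SO(m)\subset\mathbb R^{m\times m}$, take the left multiplications by skew-symmetric $m\times m$ matrices. For any orbit of a compact subgroup of $O(d)$, take the Lie algebra of that subgroup.

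**Theorem.** *Assume (H). Then $F_\varepsilon$ has a minimizer among admissible maps. Let $v_\varepsilon$ be any such minimizers. Every sequence $\varepsilon\to0$ has a subsequence for which there is a map $v:\mathbb R^n\times[0,\infty)\to N$ with the following properties.*

**(a) Convergence.** *For every $T$, $v_\varepsilon-\phi\rightharpoonup v-\phi$ in $H^1(\mathbb R^n\times(0,T))$. For every $t\ge0$, $v_\varepsilon'(t)\rightharpoonup v'(t)$ in $L^2$.*

**(b) Initial data.** *As maps $[0,\infty)\to L^2$, $v-\phi$ is Lipschitz and $v'$ is weakly continuous. Moreover $v(0)=\phi$ and $v'(0)=\psi$.*

**(c) Energy inequality.** *For every $t\ge0$,*
$$
\|v'(t)\|^2+\|\nabla v(t)\|^2\le\|\psi\|^2+\|\nabla\phi\|^2 .
$$

**(d) Wave map equation.** *The relation $v''-\Delta v\perp T_vN$ holds weakly. That is,*
$$
\int_0^\infty\big(\langle v',\xi'\rangle-\langle\nabla v,\nabla\xi\rangle\big)\,dt+\langle\psi,\xi(0)\rangle=0
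$$
*for all $\xi\in (H^1\cap L^\infty)(\mathbb R^n\times\mathbb R_+;\mathbb R^d)$ with bounded support and $\xi\in T_vN$ a.e.*

This contains Theorem 1.1 of Geng and Wang [3], which treats the sphere and $SO(m)$ with the same data. Their functional is $F_\varepsilon/\varepsilon$, and their admissible class is ours, written in the time variable $t/\varepsilon$.

They state the convergence "in $H^1(\mathbb R^n\times\mathbb R_+)$", which has to be read as in (a). Indeed, a sphere-valued map is never square integrable on $\mathbb R^n$, and a solution with constant positive energy has infinite energy integral over $\mathbb R_+$.

### Previous work

Shatah [8] constructed global weak wave maps into spheres, and Freire [2] into compact homogeneous spaces, both by penalization. De Giorgi [1] conjectured that solutions of semilinear wave equations are limits of minimizers of exponentially weighted functionals. Convergence along subsequences was proved by Stefanelli [9] for a finite-time version and by Serra and Tilli [6] on the half-line. In [7], Serra and Tilli developed an abstract theory for unconstrained problems.

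The only proof for wave maps that I know is that of [3], which adapts [6]. Its steps are:

1. a differential identity for an approximate energy, followed by a round of non-sharp bounds;
2. a dual-norm estimate on the acceleration;
3. a limit in the Euler–Lagrange equation, and a separate trace argument for the initial velocity;
4. a sharp estimate on the derivative of the kinetic energy at $t=0$;
5. an argument quoted from [6] for the energy inequality;
6. a second pass for $SO(m)$.

### What is new

We replace these steps by one variational inequality and one passage to the limit. The competitors for a minimizer $u$ are the maps $w$ defined by
$$
w\big(x,t+\delta g(t)\big)=e^{\delta f(t)B(x)}u(x,t),\qquad B(x)\in\mathfrak g,\quad\delta>0 .
$$
The rotation preserves $N$ and restores the initial velocity changed by the delay. Since we only delay time, $g$ may be unbounded.

We choose $g''$, and then $f''$, to cancel the weight exactly on $(0,T)$. This gives directly the two relations between the times $0$ and $T$ from which (a)–(d) follow. No differential identity for the energy, dual estimate, or trace of the acceleration is needed.

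The conclusion is also stronger than in [3]: the velocities converge, and the energy inequality holds, at every time. In addition, every compact Riemannian homogeneous space is isometric to an orbit of a compact group of orthogonal matrices (Moore [5]). For such equivariant embeddings, the theorem answers the question on homogeneous targets raised at the end of [3]. The functional depends on the embedding, and nothing is claimed when (H) fails.

Several ingredients come from earlier work. Time reparametrization, the weighted bound (3) and the averaging kernel $se^{-s}$ are due to Serra and Tilli [6, 7]. In [7, §4] they restore the initial velocity by adding a multiple of $t\psi$. That correction leaves $N$, and our rotation is its analogue for the constrained problem. The use of symmetries of the target to obtain conservation laws goes back to [8, 4, 2]. The comparison map of Section 2 appears in [3] for $SO(m)$. No result of these papers is used in the proof.

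## 2. A comparison map

Below, $C$ denotes constants depending only on $n,N,\mathfrak g,\phi,\psi$.

If $A\in\mathfrak g$, then $e^A$ is orthogonal. It maps $N$ to $N$, because the vector field $p\mapsto Ap$ is tangent to $N$.

There is a smooth map $\omega:N\times\mathbb R^d\to\mathfrak g$, linear in its second argument, such that
$$
\omega(p,\xi)\,p=\xi\qquad\text{for }\xi\in T_pN .
$$
For the sphere, take $\xi p^\top-p\xi^\top$. For $SO(m)$, take left multiplication by $\frac12(\xi p^\top-p\xi^\top)$. In general, take the pseudo-inverse of the linear map $A\mapsto Ap$, which has constant rank by (H).

Let $B\in(H^1\cap L^\infty)(\mathbb R^n;\mathfrak g)$ and $r\in\mathbb R$. The formula for the derivative of the matrix exponential reads
$$
\nabla e^{rB}=e^{rB}Q_r,\qquad Q_r=\int_0^r e^{-\sigma B}(\nabla B)e^{\sigma B}\,d\sigma .
$$
Since the exponentials are orthogonal,
$$
|Q_r|\le |r|\,|\nabla B|,\qquad |Q_r-r\nabla B|\le r^2|B|\,|\nabla B| . \tag{1}
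$$

Put $\Omega=\omega(\phi,\psi)$, so that $\Omega\phi=\psi$. We have $|\Omega|\le C|\psi|$ and $|\nabla\Omega|\le C(|\nabla\psi|+|\psi||\nabla\phi|)$, so $\Omega\in H^1\cap L^\infty$. The map $u_0=e^{t\Omega}\phi$ has the prescribed data and satisfies $\|u_0''\|=\|\Omega\psi\|$. By (1), $\|\nabla u_0(t)\|\le\|\nabla\phi\|+Ct$. Hence
$$
\inf F_\varepsilon\le F_\varepsilon(u_0)\le\|\nabla\phi\|^2+C\varepsilon . \tag{2}
$$

For a minimizing sequence $u_j$, the differences $u_j-\phi$ are bounded in $H^2(0,T;L^2)\cap H^1(\mathbb R^n\times(0,T))$ for every $T$. A weak subsequential limit of $u_j$ keeps the initial data and takes values in $N$ by Rellich's theorem. It is a minimizer by weak lower semicontinuity.

Now let $u=v_\varepsilon$ be any minimizer, and define functions of $t$ by
$$
K=\|u'\|^2,\qquad D=\varepsilon^2\|u''\|^2,\qquad \ell=D+\|\nabla u\|^2 .
$$
Since $\varepsilon K'\le2\sqrt{KD}\le K/2+2D$, we have $(\varepsilon e^{-t/\varepsilon}K)'\le e^{-t/\varepsilon}(2D-K/2)$. Integrate over $(0,T)$, use (2), and let $T\to\infty$. This gives
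$$
\int_0^\infty e^{-t/\varepsilon}(K+\ell)\,dt\le C\varepsilon . \tag{3}
$$

## 3. One variation, used twice

For $B\in(H^1\cap L^\infty)(\mathbb R^n;\mathfrak g)$, write
$$
P_B(t)=\langle\nabla u,(\nabla B)u\rangle=\sum_{j=1}^n\langle\partial_ju,(\partial_jB)u\rangle .
$$

**Lemma.** *Let $f,g\in C^1([0,\infty))$ vanish at $0$ and have bounded, Lipschitz derivatives. Suppose that $g'\ge0$ and $g'(0)\psi=f'(0)B\phi$. Then*
$$
\begin{aligned}
&\int_0^\infty e^{-t/\varepsilon}\Big[\Big(\frac g\varepsilon-g'\Big)\ell+4g'D+\varepsilon^2g''K'\Big]dt\\
&\qquad\le2\int_0^\infty e^{-t/\varepsilon}\Big[\varepsilon^2\langle u'',f''Bu+2f'Bu'\rangle+fP_B\Big]dt .
\end{aligned}\tag{4}
$$

*Proof.* For $0<\delta\le1$, put
$$
\tau(t)=t+\delta g(t),\qquad z=e^{\delta fB}u,\qquad w=z\circ\tau^{-1}.
$$
Here $\tau$ is a $C^{1,1}$ diffeomorphism of $[0,\infty)$ with $\tau'\ge1$ and $\tau(t)\ge t$. The map $w$ takes values in $N$, and
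$$
w(0)=\phi,\qquad w'(0)=\frac{\psi+\delta f'(0)B\phi}{1+\delta g'(0)}=\psi .
$$
Changing variables gives
$$
\varepsilon F_\varepsilon(w)=\int_0^\infty e^{-\tau/\varepsilon}\ell_\delta\,dt,\qquad
\ell_\delta=\frac{\varepsilon^2}{(\tau')^3}\Big\|z''-\frac{\tau''}{\tau'}z'\Big\|^2+\tau'\|\nabla z\|^2 .
$$
The derivatives of $z$ are
$$
\begin{aligned}
z'&=e^{\delta fB}\big(u'+\delta f'Bu\big),\\
z''&=e^{\delta fB}\big(u''+\delta(f''Bu+2f'Bu')+\delta^2(f')^2B^2u\big),\\
\nabla z&=e^{\delta fB}\big(\nabla u+Q_{\delta f}u\big),
\end{aligned}
$$
and the orthogonal factor drops out of the norms. The map $u$ is bounded and $f$ grows at most linearly. Expanding and using (1), we obtain
$$
\ell_\delta=\ell+\delta\Lambda+O(\delta^2G),\qquad G=1+t^4+K+\ell,
$$
where
$$
\Lambda=g'(\ell-4D)-\varepsilon^2g''K'+2\varepsilon^2\langle u'',f''Bu+2f'Bu'\rangle+2fP_B=O(G).
$$
The implied constants may depend on $\varepsilon,f,g,B$, but not on $t$ or $\delta$.

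By (3), $e^{-t/\varepsilon}G$ is integrable. Since $\tau\ge t$, it follows that $w$ is admissible. The inequality $F_\varepsilon(u)\le F_\varepsilon(w)$ can be written as
$$
\int_0^\infty e^{-t/\varepsilon}\,\frac{1-e^{-\delta g/\varepsilon}}{\delta}\,\ell\,dt\le\int_0^\infty e^{-\tau/\varepsilon}\,\frac{\ell_\delta-\ell}{\delta}\,dt .
$$
Let $\delta\downarrow0$, using Fatou's lemma on the left and dominated convergence on the right. We get
$$
\int_0^\infty e^{-t/\varepsilon}\frac g\varepsilon\,\ell\,dt\le\int_0^\infty e^{-t/\varepsilon}\Lambda\,dt<\infty,
$$
which is (4). ∎

Let $d\mu=se^{-s}\,ds$, a probability measure on $\mathbb R_+$, and let $k(t)=\varepsilon^{-2}t_+e^{-t/\varepsilon}$. For a function $q$ of time, define its forward average
$$
\overline q(r)=\int_0^\infty q(r+\varepsilon s)\,d\mu(s)=\int_0^\infty k(t-r)\,q(t)\,dt .
$$

**Proposition.** *For all $T\ge0$ and $B\in C_c^\infty(\mathbb R^n;\mathfrak g)$,*
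$$
K(T)+\overline\ell(T)\le\|\psi\|^2+\|\nabla\phi\|^2+C\varepsilon, \tag{5}
$$
$$
\Big|\langle u'(T),Bu(T)\rangle-\langle\psi,B\phi\rangle+\int_0^T\overline{P_B}\,dt\Big|\le C\|B\|_{L^\infty}\sqrt{\varepsilon(T+1)}, \tag{6}
$$
$$
\int_0^T\ell\,dt\le C(T+1). \tag{7}
$$

*Proof.* Define $h$ by
$$
\varepsilon^2h''=e^{t/\varepsilon}\,\mathbf 1_{(0,T)},\qquad h(0)=h'(0)=0 .
$$
Put $\gamma=h+t/\varepsilon$ and $a(t)=e^{-(t-T)_+/\varepsilon}$. Explicitly,
$$
\gamma(t)=e^{\min(t,T)/\varepsilon}\Big(1+\frac{(t-T)_+}{\varepsilon}\Big)-1 .
$$
From this formula, and from Taylor's formula for $h$,
$$
\begin{gathered}
\varepsilon e^{-t/\varepsilon}\gamma'=a,\qquad
e^{-t/\varepsilon}\Big(\frac\gamma\varepsilon-\gamma'\Big)=k(t-T)-\frac{e^{-t/\varepsilon}}\varepsilon,\\
e^{-t/\varepsilon}h(t)=\int_0^Tk(t-r)\,dr .
\end{gathered}\tag{8}
$$

*First substitution.* Take $g=\gamma$, $f=t/\varepsilon$ and $B=\Omega$ in the Lemma. This is allowed because $g'(0)=f'(0)=1/\varepsilon$ and $\Omega\phi=\psi$. By (8), inequality (4) becomes
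$$
\begin{aligned}
&\overline\ell(T)-F_\varepsilon(u)+\frac4\varepsilon\int_0^\infty aD\,dt+K(T)-\|\psi\|^2\\
&\qquad\le2\int_0^\infty e^{-t/\varepsilon}\Big[2\varepsilon\langle u'',\Omega u'\rangle+\frac t\varepsilon P_\Omega\Big]dt\\
&\qquad\le C\int_0^\infty e^{-t/\varepsilon}\Big(K+\ell+\frac{t^2}{\varepsilon^2}\Big)dt\le C\varepsilon ,
\end{aligned}
$$
where the last step uses (3). Together with (2), this proves (5). It also gives
$$
\int_0^\infty aD\,dt\le C\varepsilon . \tag{9}
$$

*Second substitution.* Take $g=0$ and $f=\pm h$, with $B\in C_c^\infty(\mathbb R^n;\mathfrak g)$. The two signs turn (4) into an equality. By (8) and Fubini's theorem, it reads
$$
\int_0^T\langle u'',Bu\rangle\,dt+\int_0^T\overline{P_B}\,dt=-2\int_0^\infty\varepsilon^2e^{-t/\varepsilon}h'\langle u'',Bu'\rangle\,dt .
$$
Since $B$ is skew-symmetric, $\langle u'',Bu\rangle=\langle u',Bu\rangle'$. On the right, $0\le\varepsilon e^{-t/\varepsilon}h'\le a$, and $K\le C$ at all times by (5). So the right side is bounded in absolute value by
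$$
C\|B\|_{L^\infty}\int_0^\infty a\sqrt D\,dt\le C\|B\|_{L^\infty}\,(T+\varepsilon)^{1/2}\Big(\int_0^\infty aD\,dt\Big)^{1/2}.
$$
Now (9) gives (6).

Finally, on $[0,T]$ we have $e^{-t/\varepsilon}(h+1)=1-(t/\varepsilon)e^{-t/\varepsilon}\ge\frac12$. By (8),
$$
\frac12\int_0^T\ell\,dt\le\int_0^T\overline\ell\,dt+\varepsilon F_\varepsilon(u),
$$
so (7) follows from (5) and (2). ∎

## 4. Passage to the limit

We now write $\ell_\varepsilon$ and $P_{B,\varepsilon}$ for the quantities attached to $v_\varepsilon$. Throughout, $B$ ranges over $C_c^\infty(\mathbb R^n;\mathfrak g)$.

**The maps.** By (5) and (7), the maps $v_\varepsilon-\phi$ are uniformly Lipschitz from $[0,\infty)$ to $L^2$, and bounded in $H^1(\mathbb R^n\times(0,T))$ for each $T$. Pass to a subsequence converging weakly in all these spaces, and call the limit $v-\phi$. Rellich's theorem and the uniform Lipschitz bound give
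$$
v_\varepsilon(t)\to v(t)\quad\text{in }L^2_{\rm loc}(\mathbb R^n)\quad\text{for every }t\ge0 .
$$
Thus $v(t)$ takes values in $N$, $v(0)=\phi$, and $v-\phi$ is Lipschitz into $L^2$.

**The gradients.** Fix $t\ge0$ and put $U_\varepsilon(x,s)=v_\varepsilon(x,t+\varepsilon s)$. Since $\|v_\varepsilon(t+\varepsilon s)-v_\varepsilon(t)\|\le C\varepsilon s$, the maps $U_\varepsilon$ converge to $v(x,t)$ in $L^2(dx\,d\mu)$, locally in $x$. By (5),
$$
\iint|\nabla U_\varepsilon|^2\,dx\,d\mu\le\overline{\ell_\varepsilon}(t)\le C .
$$
Hence $\nabla v(t)\in L^2$ and $\nabla U_\varepsilon\rightharpoonup\nabla v(t)$ in $L^2(dx\,d\mu)$. Consequently
$$
\|\nabla v(t)\|^2\le\liminf_{\varepsilon\to0}\overline{\ell_\varepsilon}(t) . \tag{10}
$$
Since $(\nabla B)U_\varepsilon$ converges strongly, we also have $\overline{P_{B,\varepsilon}}(t)\to\langle\nabla v(t),(\nabla B)v(t)\rangle$. Moreover $|\overline{P_{B,\varepsilon}}|\le C\|\nabla B\|$. Dominated convergence in (6) now gives, for every $T\ge0$,
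$$
\langle v_\varepsilon'(T),Bv_\varepsilon(T)\rangle\longrightarrow M_B(T):=\langle\psi,B\phi\rangle-\int_0^T\langle\nabla v,(\nabla B)v\rangle\,dt .
$$

**The velocities.** Fix $T\ge0$. By (5), $v_\varepsilon'(T)$ is bounded in $L^2$. The tangency relation $v_\varepsilon'=\omega(v_\varepsilon,v_\varepsilon')v_\varepsilon$ at time $T$ is linear in $v_\varepsilon'$, with bounded coefficients that converge in $L^2_{\rm loc}$. So every weak cluster point $y$ of $v_\varepsilon'(T)$ satisfies
$$
y\in T_{v(T)}N\ \text{ a.e.},\qquad\langle y,Bv(T)\rangle=M_B(T)\ \text{ for all }B . \tag{11}
$$
These conditions determine $y$, because by (H) the difference of two solutions is both tangent and normal to $N$. Hence $v_\varepsilon'(T)$ converges weakly to the unique solution $y(T)$ of (11). Clearly $\|y(T)\|\le C$ and $y(0)=\psi$.

The same argument shows that $y$ is weakly continuous. Indeed, if $T_j\to T$, then $v(T_j)\to v(T)$ in $L^2_{\rm loc}$ and $M_B(T_j)\to M_B(T)$. So every weak cluster point of $y(T_j)$ satisfies (11).

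Passing to the limit in $v_\varepsilon(T)-\phi=\int_0^Tv_\varepsilon'\,dt$ shows that $y=v'$. This proves (a) and (b). Statement (c) follows from (5), (10) and the weak convergence $v_\varepsilon'(t)\rightharpoonup v'(t)$.

**The equation.** Let $\rho\in C_c^\infty([0,\infty))$. Multiply the identity $\langle v'(t),Bv(t)\rangle=M_B(t)$ by $\rho'(t)$ and integrate by parts. With $Z=\rho(t)B(x)$, this gives
$$
\int_0^\infty\big(\langle v',Z'v\rangle-\langle\nabla v,(\nabla Z)v\rangle\big)\,dt+\langle\psi,Z(0)\phi\rangle=0 . \tag{12}
$$
Since $v$ is bounded and (c) holds, (12) extends by linearity and density to every $Z\in H^1(\mathbb R^n\times\mathbb R_+;\mathfrak g)$ with bounded support.

Given $\xi$ as in (d), take $Z=\omega(v,\xi)$. This field lies in $H^1\cap L^\infty$, has bounded support, and satisfies $Zv=\xi$. Since $Z$ is skew-symmetric,
$$
\langle v',\xi'\rangle=\langle v',Z'v\rangle,\qquad\langle\nabla v,\nabla\xi\rangle=\langle\nabla v,(\nabla Z)v\rangle .
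$$
Also $\xi(0)=Z(0)\phi$. Thus (12) is (d), and the Theorem is proved. ∎
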